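\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\Kb}{\bar{K}}
\newcommand{\kb}{\bar{k}}
\newcommand{\sw}{\mathrm{sw}}
\newcommand{\rsw}{\mathrm{rsw}}
\newcommand{\Rsw}{\mathrm{Rsw}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\AH}{\mathrm{AH}}

\begin{document}

\title{Fierce cyclic extensions with prescribed ramification\\ over a fixed $p$-adic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

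\begin{abstract}
Wewers determined the ramification data $(\delta_i,\omega_i)$ of fierce cyclic
extensions of degree $p^n$ of a $p$-adic field $K$ with one-dimensional residue
field, allowing an unspecified constant extension of $K$. We determine the data
which occur over $K$ itself, provided that $\zeta_{p^n}\in K$ or
$\delta_{n-1}\le 1/(p-1)$. The only additional condition is that $\delta_i$ is
divisible by $p^{n-i+1}$ in the value group. Our construction works for every
residue field. In degree $p^2$ we solve the problem without the proviso, and the
answer shows that it cannot be omitted.
\end{abstract}

\section{Introduction}

\subsection{The theorem of Wewers}

Let $K$ be a complete discretely valued field of characteristic zero, with residue
field $\Kb$ of characteristic $p>0$ and with $v(p)=1$. As in \cite{We}, we assume
in this introduction that $\zeta_p\in K$ and that $K$ is weakly unramified over
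its field of constants (see \S\ref{standard}). A finite extension $L/K$ is
\emph{fierce} if $\bar L/\Kb$ is purely inseparable of degree $[L:K]$.

Let $\chi$ be a character of order $p^n$ which cuts out a fierce extension. Kato's
refined Swan conductor of $p^{n-i}\chi$ consists of a rational number $\delta_i>0$
and a differential form $\omega_i$ on $\Kb$. The sequence
$(\delta_i,\omega_i)_{i=1,\dots,n}$ is the \emph{ramification datum} of $\chi$.
Wewers found inequalities between the $\delta_i$, and relations between the
$\omega_i$ involving the Cartier operator, which describe these data. A sequence
satisfying them will be called \emph{admissible} (Definition \ref{datum}).

\begin{thm}[{\cite[Theorems 4.3 and 4.6]{We}}]\label{wewers}
Suppose that $[\Kb:\Kb^p]=p$ and $H^1(\Kb,\ZZ/p\ZZ)\ne0$. Then a sequence
$(\delta_i,\omega_i)$ is admissible if and only if it is the ramification datum of
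a fierce character on some finite constant extension of $K$.
\end{thm}

This theory is used in the work of Obus and Wewers \cite{OW} on the local lifting
problem. The constant extension in Theorem \ref{wewers} comes from Epp's theorem
\cite{Ep} and from an iteration which is shown to stop by contradiction. It is not
specified, and the theorem does not tell which data occur over a given field.

\subsection{Fierce characters on $K$ itself}

The purpose of this paper is to remove both the constant extension and the
assumptions on $\Kb$. Put $\delta_0:=0$.

\begin{thm}\label{intro}
Let $(\delta_i,\omega_i)_{i=1,\dots,n}$ be given, and suppose that
$\zeta_{p^n}\in K$ or that $\delta_{n-1}\le1/(p-1)$. If $[\Kb:\Kb^p]=p$, then
$(\delta_i,\omega_i)$ is the ramification datum of a fierce character on $K$ if
and only if it is admissible and
\begin{equation}\label{int}
  \delta_i\in p^{\,n-i+1}\,v(K^\times),\qquad i=1,\dots,n.
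\end{equation}
For an arbitrary residue field these conditions are still sufficient, and
admissibility is still necessary.
\end{thm}

So Theorem \ref{wewers} holds for every residue field, and any constant extension
containing $\zeta_{p^n}$ and elements of valuation $\delta_i/p^{n-i+1}$ will do.
If the absolute ramification index of $K$ is prime to $p$, then admissibility and
\eqref{int} imply $\delta_{n-1}\le1/(p-1)$. For such fields Theorem \ref{intro}
holds for all $n$ without its first hypothesis.

One may hope that this hypothesis is never needed, but that is false. For $n=2$ we
find the exact condition over every $K$ (Theorem \ref{thm2}). It involves the
ramification break of $K(\zeta_{p^2})/K$, and shows that $1/(p-1)$ cannot be
replaced by a larger constant. For every $n$, a datum with $\delta_1=p/(p-1)$
occurs only if $K(\zeta_{p^n})/K$ is unramified (Proposition \ref{roots}). We also
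extend Theorem \ref{wewers} to all finite abelian $p$-groups (Theorem
\ref{abelian}).

Two questions are not settled here. We have no criterion when $n\ge3$,
$\delta_{n-1}>1/(p-1)$ and $\zeta_{p^n}\notin K$. And for $[\Kb:\Kb^p]>p$,
condition \eqref{int} is not always necessary (Remark \ref{rank}).

\subsection{Method and earlier work}

For general $\Kb$ the ramification groups used in \cite{We} are not available. We
define the datum by means of Kato's conductor \cite{Ka}, and admissibility then
includes the condition that the forms are closed. Its necessity is essentially
known, by work of Bright and Newton \cite{BN} and Pagano \cite{Pa}; weaker
inequalities go back to Hyodo \cite{Hy}. The necessity of \eqref{int} is
elementary. What is new in Theorem \ref{intro} is the existence statement.

We first realize the part of the datum with $\delta_i\le1/(p-1)$ by an
Artin--Schreier--Witt tower over $\Kb((\pi))$. By \eqref{int}, this tower involves
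only a high power of $\pi$. Then we lift it to characteristic zero. If at most one
layer remains, we construct it with the conductor modulo $p$ of Kato, Leal and
Saito \cite{KLS}. Otherwise we write down a Kummer generator $u$ which is
approximately a $p^n$th power in a weakly unramified extension $M/K$, and make it
an exact $p^n$th power by moving the embedding of $K$ into $M$.

Artin--Schreier--Witt equations in characteristic zero were used by Vostokov and
Zhukov \cite{VZ}. Our Kummer generator is a variant of the exponentials of Dwork
\cite{Dw} and Pulita \cite{Pu}, and is related to the
Kummer--Artin--Schreier--Witt theory of Sekiguchi and Suwa (see \cite{GM},
\cite{DN}).

\section{Preliminaries}

\subsection{}
Throughout, $K$ is a complete discretely valued field of mixed characteristic
$(0,p)$ with $\zeta_p\in K$. The residue field is arbitrary. An \emph{extension}
of $K$ is a complete discretely valued extension, not necessarily algebraic. It is
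\emph{weakly unramified} if it has the same value group. We fix compatible
primitive roots of unity $\zeta_{p^j}$ and a prime element $\pi$, and put
\[
  \lambda:=\zeta_p-1,\qquad \Lambda:=v(K^\times)=e^{-1}\ZZ,\qquad
  \pi_t:=\pi^{et}\quad(t\in\Lambda).
\]
For real $t$ let $\p^t:=\{x\mid v(x)\ge t\}$, and let $U^t:=1+\p^t$ if $t>0$. We
often use that $(U^t)^p\subset U^{\min(pt,t+1)}$, and that an element of $U^t$ is
a $p^j$th power if $t>j+1/(p-1)$. For $t=j+1/(p-1)$ it is a $p^j$th power in an
unramified extension.

A \emph{character} is an element of $H^1(K):=H^1(K,\QQ_p/\ZZ_p)$. If
$\zeta_{p^j}\in K$, then $\chi_{u,j}$ denotes the Kummer character of $u^{1/p^j}$,
so that $p\chi_{u,j}=\chi_{u,j-1}$. We write $(\chi,a)_K$ for the usual symbol in
the Brauer group. By Albert's criterion \cite{Al}, $\chi$ is divisible by $p$ in
$H^1(K)$ if and only if $(\chi,\zeta_p)_K=0$.

\begin{lem}\label{crit}
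Let $\chi$ have order $p^n$, and suppose that $p^{n-1}\chi$ is not unramified. If
$\chi|_M=0$ for some weakly unramified $M/K$, then $\chi$ is fierce.
\end{lem}

\begin{proof}
The field $L$ cut out by $\chi$ embeds into $M$, so $[\bar L:\Kb]=[L:K]$. It has
no nontrivial unramified subextension.
\end{proof}

\subsection{}\label{standard}
The \emph{field of constants} $k\subset K$ is the algebraic closure in $K$ of the
fraction field of $W(\kb)$, where $\kb=\bigcap_i\Kb^{p^i}$. We call $K$
\emph{standard} if $K/k$ is weakly unramified, and we then take $\pi\in k$. Assume
this for the rest of the section.

For any field $\kappa\supset\kb$ there is a weakly unramified extension
$M=k\{\kappa\}$ of $k$ with residue field $\kappa$. The ring $\OO_M$ is formally
smooth over $\OO_k$, and we fix an isomorphism
$\OO_M/p\cong\kappa[[\pi]]/(\pi^e)$ over $\OO_k/p=\kb[[\pi]]/(\pi^e)$. A
\emph{lift} of $\pi^mx^*\in\kappa((\pi))$, where $x^*$ is a unit, is an element
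$\pi^mx\in M$ such that $x$ corresponds to $x^*$ modulo $p$. Zero is lifted to
zero. All this applies to $K=k\{\Kb\}$. By formal smoothness, any embedding
$\Kb[[\pi]]\to\kappa[[\pi]]$ over $\kb[[\pi]]$ agrees modulo $\pi^e$ with a
$k$-embedding $K\to k\{\kappa\}$. We say that the latter \emph{lifts} the former.

Let $x_\alpha\in\OO_K$ be elements whose residues form a $p$-basis of $\Kb$. The
completion of $\Omega^1_{\OO_K/\OO_k}$ has the topological basis $d_kx_\alpha$,
where $d_k$ is the differential relative to $k$. The valuation of a form is the
minimum of the valuations of its coordinates.

\begin{lem}\label{hensel}
Let $u\in\OO_K^\times$ and $t:=v(d_k\log u)<\infty$. Let
$\iota:K\to M=k\{\kappa\}$ be a $k$-embedding, with $\kappa$ algebraically closed.
For every $h\in U_M^{t+1/(p-1)}$ there is a $k$-embedding $\iota':K\to M$ with
$\iota'(u)=h\,\iota(u)$.
\end{lem}

\begin{proof}
Choose $D=\partial/\partial x_\alpha$ with $v(Du)=t$. Since $\OO_K$ is formally
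\'etale over the polynomial ring in the $p$-basis, the substitution
$x_\alpha\mapsto x_\alpha+X$ extends to a homomorphism $\OO_K\to\OO_K[[X]]$,
$a\mapsto\sum_jD^j(a)X^j/j!$. In particular $D^{j-1}/(j-1)!$ preserves $\OO_K$,
and so $v(D^ju/j!)\ge t-v(j)$. For $z\in\OO_M$, apply $\iota$ and put
$X=\lambda z$. This gives an embedding $\iota_z$. We have
$j/(p-1)-v(j)\ge1/(p-1)$, with equality only for $j=1,p$. Hence
$\iota_z(u)/\iota(u)=1+\lambda\pi_t\,g(z)$, where $g$ is a restricted power series
with reduction $az+bz^p$, $a\ne0$. By Hensel's lemma, $g$ maps $\OO_M$ onto itself.
\end{proof}

\section{Swan conductors}

\subsection{}
For $\delta\in\Lambda$, $\delta>0$, put
\[
 \Gr_\delta:=(\p^{-\delta}/\p^{-\delta+1/e})\otimes\Omega^1_{\OO_K}(\log)
   =\pi_\delta^{-1}\big(\Omega^1_{\Kb}\oplus\Kb\,d\log\pi\big),
\]
and let $\Gr_\delta:=0$ for $\delta\notin\Lambda$. An element
$\eta=\pi_\delta^{-1}(\omega+\beta\,d\log\pi)$ is \emph{regular} if $\beta=0$. It
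is \emph{closed} if $d\omega=0$ and $d\beta=-e\delta\,\omega$. Let $Z_\delta$ be
the group of closed elements.

Let $i_1(\bar a)=\chi_{1+\lambda^pa,1}$ be the unramified Artin--Schreier
character of $\bar a\in\Kb$. The rule
$\bar a\,d\log x\mapsto(i_1(\bar a),x)_K$ defines a homomorphism $i_2$ from
$\Omega^1_{\Kb}\oplus\Kb\,d\log\pi$ to the Brauer group. On closed forms
$i_2\circ\C=i_2$, where $\C$ is the Cartier operator. The following is contained
in \cite[\S\S2--6]{Ka}; we use the sign convention of \cite{We}.

\begin{thm}[Kato]\label{kato}
For $\delta\ge0$ let $\fil_\delta$ be the group of all $\chi\in H^1(K)$ such that
$(\chi,U_M^t)_M=0$ for all $t>\delta$ and all weakly unramified $M/K$. Let
$\sw(\chi)\in\Lambda$ be the least $\delta$ with $\chi\in\fil_\delta$.
\begin{enumerate}
\item[(i)] $\fil_0$ consists of the unramified characters. For $\delta>0$ and
$\chi\in\fil_\delta$ there is a unique $\eta=\rsw_\delta(\chi)\in\Gr_\delta$ such
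that $(\chi,1-a)_M=i_2(a\eta)$ for all weakly unramified $M/K$ and all
$a\in\p_M^\delta$.
\item[(ii)] $\fil_\delta$ and $\rsw_\delta$ are compatible with all extensions
of $K$.
\item[(iii)] We have $\rsw_{p/(p-1)}(\chi_{u,1})=\lambda^{-p}d\log u$. If
$0<\delta<p/(p-1)$ and $v(a)\ge-\delta$, then
$\rsw_\delta(\chi_{1+\lambda^pa,1})$ is the class of $da$.
\end{enumerate}
\end{thm}

A formula for $\rsw_\delta(\chi)$ always includes the assertion
$\chi\in\fil_\delta$. If $\sw(\chi)>0$ we put
$\rsw(\chi):=\rsw_{\sw(\chi)}(\chi)\ne0$.

\begin{lem}\label{regular}
If $\chi\neq0$ is fierce, then $\rsw(\chi)$ is regular. The converse holds if
$\chi$ has order $p$.
\end{lem}

\begin{proof}
By (ii), $\rsw(\chi)$ dies in the field $L$ cut out by $\chi$. A nonregular
element survives if $L/K$ is weakly unramified. A nonzero regular element survives
if $\bar L/\Kb$ is separable.
\end{proof}

\subsection{}
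For closed $\eta$ put
$\C\eta:=\pi_{\delta/p}^{-1}(\C\omega+\beta^{1/p}d\log\pi)$ if
$\delta\in p\Lambda$, and $\C\eta:=0$ otherwise. Let
$\rho(\delta):=\max(\delta/p,\delta-1)$ and define
$P:Z_\delta\to\Gr_{\rho(\delta)}$ by
\[
  P\eta:=\begin{cases}\C\eta,&\delta<p/(p-1),\\ \C\eta+p\,\eta,&\delta=p/(p-1),\\
  p\,\eta,&\delta>p/(p-1).\end{cases}
\]
Here $p\,\eta$ is the product with the element $p\in K$, which lies in
$\Gr_{\delta-1}$. In the middle case,
$P(\lambda^{-p}\nu)=\lambda^{-1}(\C\nu-\nu)$.

\begin{prop}\label{P}
\begin{enumerate}
\item[(i)] If $\chi\in\fil_\delta$, then $\eta=\rsw_\delta(\chi)$ is closed and
$\rsw_{\rho(\delta)}(p\chi)=P\eta$.
\item[(ii)] Every $\eta\in Z_\delta$ with $P\eta=0$ equals $\rsw_\delta(\psi)$ for
some $\psi$ with $p\psi=0$.
\item[(iii)] Let $\eta\in Z_\delta$, and let $\bar\chi\in pH^1(K)$ satisfy
$\rsw_{\rho(\delta)}(\bar\chi)=P\eta$. Then there is $\chi$ with
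$p\chi=\bar\chi$ and $\rsw_\delta(\chi)=\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Closedness is proved in \cite[\S2]{BN}. The rest is the computation of
\cite[Proposition 6.1]{We}, \cite[Lemma 2.19]{BN} and \cite[\S3.2]{Pa}. If
$v(a)\ge\rho(\delta)$, then $(1-a)^p$ equals $1-a^p-pa$ up to terms of valuation
$>\delta$. Hence $(p\chi,1-a)_M=i_2((a^p+pa)\eta)=i_2(a\,P\eta)$.

(ii) For $\delta>p/(p-1)$ the map $P$ is injective. For $\delta<p/(p-1)$ its
kernel consists of the elements $d(\pi_\delta^{-1}f)$, and for $\delta=p/(p-1)$ of
the elements $\lambda^{-p}d\log u$, by Cartier's description of exact and of
logarithmic forms. Now use Theorem \ref{kato} (iii).

(iii) Choose $\chi$ with $p\chi=\bar\chi$ and $\sw(\chi)\in\Lambda$ minimal. If
$\sw(\chi)>\delta$, then $P\,\rsw(\chi)=0$ by (i), and (ii) allows us to lower the
conductor. So $\chi\in\fil_\delta$. Apply (ii) to $\eta-\rsw_\delta(\chi)$.
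\end{proof}

The descent in (iii) is the one proposed at the start of \cite[\S7]{We}. It
terminates here because we admit characters which are not fierce and so never
leave $K$. The work lies in making the character fierce.

\subsection{}
We need two results from \cite{KLS}. The second is a truncated form of Kurihara's
exponential map \cite{Ku}.

\begin{thm}[{\cite[\S3 and \S2.2]{KLS}}]\label{kls}
\begin{enumerate}
\item[(i)] For $\delta\in\Lambda$ with $0<\delta\le p/(p-1)$ there is an injective
homomorphism
\[
 \Rsw:\fil_\delta/\fil_{\delta/p}\to
 (\p^{-\delta}/\p^{-\delta/p})\otimes\Omega^1_{\OO_K}(\log),
\]
compatible with all extensions of $K$. If $\sw(\chi)>\delta/p$, the leading term
of $\Rsw(\chi)$ is $\rsw(\chi)$.
\item[(ii)] For $t\in\Lambda$, $t>0$, the rule $a\otimes d\log x\mapsto\{1+a,x\}$
defines a homomorphism
$\p^t\otimes\Omega^1_{\OO_K}(\log)\to K_2(K)/\{U^{2t},K^\times\}$.
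\end{enumerate}
\end{thm}

Let $K$ be standard. A statement holds \emph{eventually} if it holds over
$K(\zeta_{p^J})$ for all large $J$. A constant extension is separable on residue
fields, so it is injective on regular elements. By Lemma \ref{regular}, it
therefore suffices to compute the refined Swan conductor of a fierce character
eventually. A form relative to $k$ of valuation $\ge-\delta$ defines a regular
element of $\Gr_\delta$, which we call its class.

\begin{lem}\label{young}
Let $K$ be standard, $u\in\OO_K^\times$ and $v(d_k\log u)\ge t$, where
$t\in\Lambda$ and $0\le t<j$. Put $\delta:=j+1/(p-1)-t$. Then eventually
$\rsw_\delta(\chi_{u,j})$ is the class of $p^{1-j}\lambda^{-p}\,d_k\log u$.
\end{lem}

\begin{proof}
In $\Omega^1_{\OO_K}$ we can write
$d\log u\equiv\pi_t\sum_lf_l\,d\log x_l+g\,d\pi$ modulo $\pi\pi_t$, with units
$x_l$. The valuation of the different of $k(\zeta_{p^J})/k$ tends to infinity, so
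$d\pi$ is eventually divisible by $\pi\pi_t$. Put $b:=p^{J-1}\lambda^p/\pi_t$. For
large $J$, all elements of $U^{2v(b)}$ are $p^J$th powers. Let $M/K(\zeta_{p^J})$
be weakly unramified and $z\in\OO_M$. By Theorem \ref{kls} (ii),
\[
 \{u,1-bz\}=\{1+bz,u\}=p^{J-1}\sum_l\{1+\lambda^pzf_l,x_l\}
 \quad\text{in }K_2(M)/p^J.
\]
Thus $(\chi_{u,J},1-bz)_M=i_2(\bar z\sum_l\bar f_l\,d\log\bar x_l)$. This is the
claim with $J$ in place of $j$. Now apply Proposition \ref{P} (i) $J-j$ times. As
$\delta+1>p/(p-1)$, each step is multiplication by $p$.
\end{proof}

\section{Ramification data}

\begin{defn}\label{datum}
A \emph{ramification datum} is a sequence of nonzero elements
$\eta_i\in\Gr_{\delta_i}$, $i=1,\dots,n$. The datum of a character $\chi$ of order
$p^n$ with $\sw(p^{n-1}\chi)>0$ is $\eta_i:=\rsw(p^{n-i}\chi)$. Put $\delta_0:=0$.
A datum is
\begin{itemize}
\item \emph{admissible} if, for all $i$, the element $\eta_i$ is closed and either
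\[
 \delta_{i-1}=\rho(\delta_i),\ \ P\eta_i=\eta_{i-1},\qquad\text{or}\qquad
 \delta_{i-1}<\rho(\delta_i),\ \ P\eta_i=0;
\]
\item \emph{regular} if $\eta_i=\pi_{\delta_i}^{-1}\omega_i$ with
$\omega_i\in\Omega^1_{\Kb}$ for all $i$;
\item \emph{integral} if $\delta_i\in p^{n-i+1}\Lambda$ for all $i$.
\end{itemize}
\end{defn}

In an admissible datum we have
\begin{equation}\label{ineq}
\begin{aligned}
 &p\,\delta_{i-1}\le\delta_i\le p/(p-1)&&\text{if }\delta_{i-1}\le1/(p-1),\\
 &\delta_i=\delta_{i-1}+1,\quad\eta_i=p^{-1}\eta_{i-1}&&\text{if }\delta_{i-1}>1/(p-1).
\end{aligned}
\end{equation}
If $[\Kb:\Kb^p]=p$ and $\pi$ is normalized as in \cite{We}, then admissibility of
a regular datum with $\delta_i\in p\Lambda$ amounts to the conditions of
\cite[Theorem 4.3]{We}. Our main result is the following precise form of
Theorem \ref{intro}.

\begin{thm}\label{thm1}
Let $K$ be standard, with arbitrary residue field.
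\begin{enumerate}
\item[(i)] The datum of a fierce character is admissible and regular. It is
integral if the residue extension is generated by one element, which is always the
case if $[\Kb:\Kb^p]=p$.
\item[(ii)] Let $(\eta_i)_{i=1,\dots,n}$ be admissible, regular and integral.
Suppose that $\delta_{n-1}\le1/(p-1)$ or that $\zeta_{p^n}\in K$. Then $(\eta_i)$
is the datum of a fierce character on $K$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of {\rm(i)}]
The first claim follows from Proposition \ref{P} (i) and Lemma \ref{regular}. Let
$L$ be cut out by $\chi$, let $\sigma$ generate its Galois group, and suppose that
$\bar L=\Kb(\bar z)$. Then $\OO_L=\OO_K[z]$, and the $\delta_i$ are the breaks in
the upper numbering \cite[Proposition 6.8]{Ka}. Explicitly, with $l_0:=0$ and
$l_j:=v(\sigma^{p^{j-1}}z-z)\in\Lambda$, we have
$\delta_i=\sum_{j\le i}p^{n-j+1}(l_j-l_{j-1})$.
\end{proof}

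Part (ii) is proved in Sections \ref{witt}--\ref{large}. Our second result, proved
in Section \ref{two}, needs no hypothesis on the breaks or on $\zeta_{p^2}$.

\begin{thm}\label{thm2}
Let $K$ be standard and $(\eta_1,\eta_2)$ admissible, regular and integral. Put
$b:=\sw(\chi_{\zeta_p,1})$. Then $(\eta_1,\eta_2)$ is the datum of a fierce
character on $K$ if and only if one of the following holds:
\begin{enumerate}
\item[(a)] $\delta_1<p/(p-1)-b$;
\item[(b)] $b=0$ and $\eta_1=\lambda^{-p}d\log x$, where $x\in\Kb$ is a norm from
the residue field of $K(\zeta_{p^2})$.
\end{enumerate}
\end{thm}

\begin{rem}\label{rank}
Let $x_1,x_2\in\Kb$ be $p$-independent, and let $\eta_i=\pi_{\delta_i}^{-1}dx_i$
with $\delta_i\in p\Lambda$ and $0<p\delta_1<\delta_2<p/(p-1)$. A character with
this datum exists by Albert's criterion and Proposition \ref{P}. It is fierce by
Lemma \ref{regular}, because $dx_2$ survives in $\Kb(x_1^{1/p})$. So integrality
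can fail if the residue extension needs several generators.
\end{rem}

If one only wants fierceness after a constant extension, then Proposition \ref{P}
suffices, even for abelian groups. Let $X$ be a finite abelian group killed by
$p^n$. Let $(X_\delta)_{\delta\ge0}$ be an increasing exhaustive filtration with
$X_0=0$, constant on the intervals $[m/e,(m+1)/e)$. For $\delta>0$ let
$\eta_\delta:X_\delta\to Z_\delta$ be a homomorphism with kernel
$X_{<\delta}:=\bigcup_{t<\delta}X_t$.

\begin{thm}\label{abelian}
Suppose that $\zeta_{p^n}\in K$, where $K$ need not be standard. There is an
embedding $X\to H^1(K)$ under which $(\fil_\delta,\rsw_\delta)$ induces
$(X_\delta,\eta_\delta)$ if and only if
$px\in X_{\rho(\delta)}$ and $\eta_{\rho(\delta)}(px)=P\eta_\delta(x)$ for all
$\delta>0$ and $x\in X_\delta$.

If moreover $K$ is standard and all $\eta_\delta(x)$ are regular, then the abelian
extension cut out by $X$ becomes fierce over a finite constant extension, with the
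same Galois group and the same refined Swan conductors.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{P} (i). For the converse let $X\ne0$ and let $\delta$
be minimal with $X_\delta=X$. Choose a subgroup $X'\supset X_{<\delta}$ of index
$p$ and an element $x\notin X'$. By induction there is an embedding $\phi$ of $X'$.
The character $\phi(px)$ is killed by $p^{n-1}$, so it is divisible by $p$ by
Kummer theory. Proposition \ref{P} (iii) gives $\chi$ with $p\chi=\phi(px)$ and
$\rsw_\delta(\chi)=\eta_\delta(x)$. Extend $\phi$ by $\phi(x):=\chi$. Then
$\rsw_\delta\circ\phi=\eta_\delta$, and this map has no zero outside $X'$. So
$\phi$ is as required.

Regular conductors persist under constant extensions, so no nonzero element of $X$
becomes unramified. The last claim thus follows from Epp's theorem \cite{Ep}, by
which a finite extension of $K$ becomes weakly unramified over a finite constant
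extension.
\end{proof}

\section{Witt vectors and Kummer theory}\label{witt}

From now on $K$ is standard.

\subsection{}
We write Witt vectors as $A=(A_0,A_1,\dots)$, with ghost components $w_i(A)$,
Frobenius $F$, Verschiebung $V$ and Teichm\"uller map $[\,\cdot\,]$. Let
$A^{(p)}:=(A_0^p,A_1^p,\dots)$ and $\wp(A):=A^{(p)}-A$. Over a valued field, and
for real $\theta$, we have the groups
\[
 W^\theta:=\{A\mid v(A_i)\ge-p^i\theta\ \ \forall i\},\qquad
 I^\theta:=\{A\mid v(A_i)\ge1-p^i\theta\ \ \forall i\}.
\]
A subscript $r$ denotes vectors of length $r$. The Witt polynomials are isobaric.
Hence $W^\theta W^{\theta'}\subset W^{\theta+\theta'}$ and
$W^\theta I^{\theta'}\subset I^{\theta+\theta'}$, and $FY\equiv Y^{(p)}$ modulo
$I^\theta$ for $Y\in W^{\theta/p}$. For the same reason, an additive relation in
$W^\theta(\kappa((\pi)))$ holds modulo $I^\theta$ between componentwise lifts to
$k\{\kappa\}$. In characteristic zero, induction on $i$ shows that
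\begin{equation}\label{ghost}
  A\in I^\theta\iff v(w_i(A))\ge i+1-p^i\theta\quad\text{for all }i.
\end{equation}

Put $\Delta_i(A):=\sum_{l\le i}A_l^{p^{i-l}-1}d_kA_l=p^{-i}d_kw_i(A)$. This map is
additive, and $\Delta_{i+1}(VA)=\Delta_i(A)$. Being polynomial identities, both
facts hold in any characteristic for the map $\Delta_i^D$ formed with a derivation
$D$ in place of $d_k$. For $A\in W^\theta(K)$ and $p^i\theta\in p\Lambda$, the
class of $\Delta_i(A)$ in $\Gr_{p^i\theta}$ is closed, and $\C$ maps it to the
class of $\Delta_{i-1}(A)$.

Let $\AH(T)=\exp(\sum_lT^{p^l}/p^l)$ be the Artin--Hasse series. For $\theta<0$
the formula $\EE(A):=\prod_i\AH(A_i)$ defines a homomorphism
$\EE:W^\theta\to U^{-\theta}$. It satisfies $\EE\circ V=\EE$ and
$d_k\log\EE(A)=\sum_i\Delta_i(A)$, and likewise for a continuous derivation $D$.
From $\prod_i\AH(A_iT^{p^i})=\exp(\sum_iw_i(A)T^{p^i}/p^i)$ we see that
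\begin{equation}\label{small}
  \EE(A)\in U^t\quad\text{if } v(w_i(A))-i\ge t>1/(p-1)\text{ for all }i.
\end{equation}

\subsection{}
Fix $j\ge1$ with $\zeta_{p^j}\in k$. Let $\gamma=\gamma_j\in k$ be the element of
positive valuation with $\AH(\gamma)=\zeta_{p^j}$. Then
$v(\gamma)=p^{1-j}/(p-1)$ and $\sum_l\gamma^{p^l}/p^l=0$, and
$\gamma^{p^{j-1}}/\lambda$ is a principal unit. Put $\tau:=\gamma^{p^j}$, and let
$c'$ be the Witt vector with $w_i(c')=\sum_{l\ge0}\tau^{p^{i+l}}/p^l$. Since
$v(\tau^{p^l-1})\ge l+1$ for $l\ge1$, \eqref{ghost} gives
\begin{equation}\label{cprime}
  c'\in[\tau]\,(1+I^0).
\end{equation}
For $0\le r<j$ put
\[
 c_r:=c'+\sum_{l=1}^{j-1-r}p^l\,[\gamma^{p^{j-l}}]\ \in W^{-p^{r+1}v(\gamma)},
 \qquad c:=c_0 .
\]
Then
\[
 w_i(c)=p^{j+i}\sum_{l>i}\gamma^{p^l}/p^l=-p^{j+i}\sum_{l\le i}\gamma^{p^l}/p^l,
\]
and a comparison of ghost components yields
\begin{equation}\label{cid}
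  Vc-c=p^j[\gamma],\qquad F^rc=p^rc_r.
\end{equation}
The leading term of $w_i(c)$ is $-p^j\gamma^{p^i}$ for $i\le j-1$, and
$p^{j-1}\gamma^{p^{i+1}}$ for $i\ge j-1$.

Let $\theta\in\Lambda[1/p]$ be positive, with $\delta:=p^{j-1}\theta<p/(p-1)$. For
$A\in W^\theta$ we define
\[
   u_j(A):=\EE(cA).
\]
Put $t_i:=v(w_i(c))-p^i\theta$ and $t:=\min\{j,\ j+1/(p-1)-\delta\}>j-1$. We have
\begin{equation}\label{ti}
 t_i=\begin{cases}j+p^{i-j+1}\big(\frac1{p-1}-\delta\big),&i\le j-1,\\[2pt]
 j-1+p^{i-j+1}\big(\frac p{p-1}-\delta\big),&i\ge j-1.\end{cases}
\end{equation}
In particular $t_i\ge t$ for all $i$.

\begin{lem}\label{power}
Over an extension of $k$, suppose that $A\equiv\wp(Y)+V^rB$ modulo $I^\theta$,
where $Y\in W^{\theta/p}$ and $B\in W^{p^r\theta}$.
\begin{enumerate}
\item[(i)] If $r<j$, then
$u_j(A)\equiv\EE([\gamma]Y)^{p^j}\,\EE(c_rB)^{p^r}$ modulo $U^{t+1}$.
\item[(ii)] If $r=j$ and $\delta\le1/(p-1)$, then
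$u_j(A)\equiv\EE([\gamma]Y)^{p^j}$ modulo $U^{j+1}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $A=FY-Y+V^rB+X$ with $X\in I^\theta$. By \eqref{ghost} and \eqref{small} we
have $\EE(cX)\in U^{t+1}$. Since $V(c\,FY)=(Vc)Y$, \eqref{cid} gives
\[
  \EE(c(FY-Y))=\EE((Vc-c)Y)=\EE([\gamma]Y)^{p^j}.
\]
In case (i), $c\,V^rB=V^r(p^rc_rB)$. In case (ii), $w_i(c\,V^jB)$ vanishes for
$i<j$. For $i\ge j$, \eqref{ti} gives
\[
 v(w_i(c\,V^jB))-i\ge t_i-(i-j)\ge j-1+p^{i-j+1}-(i-j)\ge j+1,
\]
and \eqref{small} applies.
\end{proof}

\begin{lem}\label{dlog}
Let $A\in W^\theta(K)$ and $u=u_j(A)$.
\begin{enumerate}
\item[(i)] If $\delta>1/(p-1)$, then $d_k\log u$ equals
$p^{j-1}\lambda^p\Delta_{j-1}(A)$ up to terms of valuation $>t$.
\item[(ii)] If $\delta\le1/(p-1)$, then $d_k\log u=p^j\nu$ with $\nu$ integral.
The reduction $\bar\nu$ is closed, and $\C\bar\nu-\bar\nu$ is the reduction of
$\lambda\Delta_{j-1}(A)$.
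\item[(iii)] If $\delta\ge1/(p-1)$ and $1\le i\le j$, then eventually
$\rsw_{p^{i-1}\theta}(\chi_{u,i})$ is the class of $\Delta_{i-1}(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $d_k\log u=\sum_iw_i(c)\Delta_i(A)$, and the $i$th term has valuation
$\ge t_i$. In case (i), $t_i>t$ for $i\ne j-1$. In case (ii), $[\gamma]A$ is
integral and $\bar\nu=-\sum_{i<j}\nu_i$, where $\nu_i$ is the reduction of
$\gamma^{p^i}\Delta_i(A)=\Delta_i([\gamma]A)$. The claim follows from
$\C\nu_i=\nu_{i-1}$ and $\C\nu_0=0$.

For $i=j$ and $\delta>1/(p-1)$, (iii) follows from (i) and Lemma \ref{young}. If
$\delta=1/(p-1)$, that lemma gives
$\rsw_{p/(p-1)}(\chi_{u,j+1})=\lambda^{-p}\bar\nu$ eventually, and the case $i=j$
follows from (ii) on applying $P$. Applying $P=\C$ repeatedly gives the cases
$i<j$.
\end{proof}

\subsection{}
Next we construct characters of small conductor without using $\zeta_{p^j}$. Let
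$r\ge1$, $p^{r-1}\theta\le1/(p-1)$ and $A\in W_r^\theta(K)$. The equation
$\wp(Y)=A$ in $W_r$ is a triangular system of equations $Y_i^p-Y_i=\cdots$. It has
a solution $Y\in W_r^{\theta/p}$ with $[K(Y):K]\le p^r$.

\begin{lem}\label{psi}
For $\sigma$ in the absolute Galois group of $K$, the vector $\sigma Y-Y$ is
integral, with reduction in $W_r(\FF_p)=\ZZ/p^r\ZZ$. This defines a character
$\psi_A$. It is unramified over any extension $M$ for which there is
$Y'\in W_r^{\theta/p}(M)$ with $\wp(Y')\equiv A$ modulo $I_r^\theta$.
\end{lem}

\begin{proof}
Note that $I_r^\theta$ consists of integral vectors. For $X\in W_r^{\theta/p}$ we
have $\wp(Y+X)-\wp(Y)=\wp(X)+R$, where $R_i$ is $p$ times an isobaric polynomial
of weight $p^{i+1}$ in $X,Y$ which vanishes for $X=0$. So $R\in I_r^\theta$. If
$\wp(Y+X)-\wp(Y)$ is integral, it follows that $\wp(X)$ is integral, and hence so
is $X$. Since $\theta>0$, this in turn gives $v(R_i)>0$. Taking $X=\sigma Y-Y$, we
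get $\wp(\bar X)=0$. Taking $X=Y'-Y$, we see that $\sigma Y-Y=X-\sigma X$ reduces
to zero for $\sigma$ in the inertia group of $M$.
\end{proof}

The argument also shows that $\psi_A$ does not depend on $Y$. Clearly
$p^{r-i}\psi_A$ is the character of the truncation $(A_0,\dots,A_{i-1})$.

\begin{prop}\label{compare}
Suppose that $A_0=\pi_{\delta_1}^{-1}f$, where $0<\delta_1\in p\Lambda$,
$f\in\OO_K$ and $\bar f\notin\Kb^p$.
\begin{enumerate}
\item[(i)] Let $j\ge r$, $\zeta_{p^j}\in K$ and $p^{j-1}\theta<p/(p-1)$. Extend
$A$ in any way to a vector in $W^\theta(K)$, and put $u=u_j(A)$. Then
$\chi_{u,r}-a\psi_A$ is unramified for some integer $a\equiv1\pmod p$.
\item[(ii)] Eventually $\rsw_{p^{r-1}\theta}(\psi_A)$ is the class of
$\Delta_{r-1}(A)$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We have $v(\lambda Y_0)\ge1/p$. So $(1+\lambda Y_0)^p$ equals
$1+\lambda^pA_0$ up to terms of valuation $>p/(p-1)$, and therefore
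$p^{r-1}\psi_A=\chi_{1+\lambda^pA_0,1}$. This character has refined Swan conductor
$\pi_{\delta_1}^{-1}d\bar f\ne0$. Hence $\psi_A$ has order $p^r$ on the inertia
group and cuts out $K(Y)$. Extend $Y$ by zeros. By Lemma \ref{power}, $u$ is a
$p^r$th power in an unramified extension of $K(Y)$. So $\chi_{u,r}=a\psi_A$ on the
inertia group, for some $a$.

By the definition of $c$, the unit $u$ is a $p$th power times $\EE(c'A)$. As
$c'A\in W^{-1}$, we have $\EE(c'A)\equiv\AH(w_0(c')A_0)$ modulo $U^p$, and
$w_0(c')/\lambda^p$ is a principal unit. Thus
$\rsw(\chi_{u,1})=\pi_{\delta_1}^{-1}d\bar f$ as well, which gives
$a\equiv1\pmod p$.

(ii) Choose $j\ge r$ with $1/(p-1)\le p^{j-1}\theta<p/(p-1)$ and adjoin
$\zeta_{p^j}$. Now combine (i) with Lemma \ref{dlog} (iii).
\end{proof}

\section{Small conductors}\label{low}

Fix an admissible, regular and integral datum $(\eta_i)_{i=1,\dots,n}$. In this
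section we build a tower in characteristic $p$, and use it to prove Theorem
\ref{thm1} (ii) for $\delta_{n-1}\le1/(p-1)$.

\subsection{}\label{choice}
Put $E:=\Kb((\pi))$. For all $i$ with $\delta_i<p/(p-1)$ we choose $f_i\in\Kb$,
put $A^*_{i-1}:=\pi_{\delta_i}^{-1}f_i\in E$, and let $A_{i-1}\in K$ be a lift. We
do this in such a way that
\begin{equation}\label{lead}
  \eta_i\text{ is the class of }\Delta_{i-1}(A)\text{ in }\Gr_{\delta_i}.
\end{equation}
This is possible by induction. By \eqref{ineq}, $(A_0,\dots,A_{i-2},0)$ lies in
$W_i^\theta$ for $\theta=\delta_i/p^{i-1}$. Let $\eta'$ be the class of
$\Delta_{i-1}$ of this vector. Then $\eta_i-\eta'$ is regular and closed, and
admissibility shows that it is killed by $\C$. So it has the form
$\pi_{\delta_i}^{-1}df_i$. Note that $f_1\notin\Kb^p$. We write $A^{[i]}$ for
$(A_0,\dots,A_{i-1},0,\dots)$, and similarly for $A^*$.

A derivation $D$ of $\Kb$ acts on $E$ through the coefficients, and extends to any
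finite separable extension $E'/E$. If $\pi$ is a prime element of $E'$, the
\emph{loss} of $E'$ is the least $\epsilon\ge0$ in $\Lambda$ such that
$v(Dx)\ge v(x)-\epsilon$ for all such $D$ and all $x\in E'$. The loss of $E$ is
zero.

\begin{lem}\label{step}
Let $E'=\kappa'((\pi))$ have loss $<\delta/p$, and let $q\ge1$ be a power of $p$.
Let $\beta\in\kappa'((\pi^{pq}))$ satisfy $v(\beta)\ge-\delta$, and
$v(D\beta)=-\delta$ for some $D$. Let $y^p-y=\beta$. Then $v(y)\ge-\delta/p$, and
$E'(y)=\kappa''((\pi))$ has loss $<\delta$. The coefficient field $\kappa''$ can
be chosen so that $\kappa''((\pi^q))$ contains $\kappa'$ and $y$.
\end{lem}

\begin{proof}
As $D\beta\ne0$, some coefficient of $\beta$ is not a $p$th power. Write
$\beta=\beta_0^p+\beta_1$, where $\beta_1$ is the tail beginning with the first
such coefficient. Then $\beta_0\in\kappa'((\pi^q))$, and $v(\beta_1)=-pl$ with
$l\in q\Lambda$. From $D\beta_1=D\beta$ we get
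\[
 -\delta\le v(\beta_1)<-\delta+\delta/p\le-\delta/p\le v(\beta_0).
\]
The element $z:=\pi_l(y-\beta_0)$ satisfies
$z^p-\pi_l^{p-1}z=\pi_l^p(\beta_1+\beta_0)$, and the right side is a unit whose
residue is not a $p$th power. So $z$ generates a fierce extension of
$\kappa'((\pi^q))$ of degree $p$. Let $\kappa''$ be a coefficient field of it. The
valuation ring of $E'(y)$ is $\OO_{E'}[z]$. Differentiating the equation for $z$
shows that the loss grows by at most $(p-1)l\le(p-1)\delta/p$.
\end{proof}

\begin{prop}\label{tower}
Let $0\le r<n$ with $\delta_r\le1/(p-1)$. There is a finite separable extension
$E_r=\kappa_r((\pi))$ of $E$ of loss $<\delta_{r+1}/p$, and a vector
$Y^*=(Y_0^*,\dots,Y_{r-1}^*,0,\dots)$ over $E_r$, with the following properties.
\begin{enumerate}
\item[(i)] We have $\wp(Y^*)\equiv A^{*[r]}$ modulo $V^r$ and
$v(Y^*_{i-1})\ge-\delta_i/p$. The field $\kappa_r((\pi^{p^{n-r}}))$ contains $\Kb$
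and all $Y_i^*$.
\item[(ii)] Suppose that $\delta:=\delta_{r+1}<p/(p-1)$, and write
$A^{*[r+1]}-\wp(Y^*)=V^rB^*$. Then
$B^*\in W^\delta\big(\kappa_r((\pi^{p^{n-r}}))\big)$. For a suitable $D$ we have
$v(\Delta^D_l(B^*))\ge-p^l\delta$ for all $l$, with equality for $l=0$.
\end{enumerate}
\end{prop}

\begin{proof}
For $r=0$ take $E_0=E$ and $Y^*=0$. We show that (i) implies (ii). Put
$\theta=\delta/p^r$. By \eqref{ineq}, $A^{*[r+1]}\in W^\theta$ and
$Y^*\in W^{\theta/p}$. The first claim of (ii) follows, because
$\delta_i\in p^{n-r}\Lambda$ for $i\le r+1$. Choose $D$ which pairs nontrivially
with $\eta_{r+1}$. Since $D$ kills $p$th powers,
\[
 \Delta_l^D(B^*)=\Delta^D_{l+r}(A^{*[r+1]})+\Delta^D_{l+r}(Y^*).
\]
The first term has valuation $\ge-p^l\delta$, with equality for $l=0$ by
\eqref{lead}. The second has valuation $>-p^{l-1}\delta-\delta/p\ge-p^l\delta$.

To pass from $r$ to $r+1$, apply Lemma \ref{step} to $\beta=B_0^*$ and
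$q=p^{n-r-1}$, and put $Y_r^*:=y$. The new loss is
$<\delta_{r+1}\le\delta_{r+2}/p$.
\end{proof}

\subsection{}
Suppose that $\delta_{n-1}\le1/(p-1)$. For $n=1$, Theorem \ref{thm1} (ii) follows
from Proposition \ref{P} (ii) and Lemma \ref{regular}. So let $r:=n-1\ge1$ and
$\delta:=\delta_n\le p/(p-1)$. Let $\bar\chi$ be the character attached to
$(A_0,\dots,A_{r-1})$ by Lemma \ref{psi}. Let $\kappa$ be a separable closure of
$\kappa_r$, and lift $E\subset E_r\subset\kappa((\pi))$ to an embedding
$K\subset M:=k\{\kappa\}$. Lemma \ref{psi}, applied to a lift of $Y^*$, gives
$\bar\chi|_M=0$. By Proposition \ref{compare} (ii), \eqref{lead} and Lemma
\ref{crit}, $\bar\chi$ is fierce with datum $(\eta_1,\dots,\eta_r)$.

We claim that $(\bar\chi,\zeta_p)_K=0$. This is clear if $\delta_r<1/(p-1)$.
Otherwise $\eta_n=\lambda^{-p}\omega$ and $\lambda\eta_r=\C\omega-\omega$, so that
$(\bar\chi,1+\lambda)_K=-i_2(\C\omega-\omega)=0$. By Albert's criterion and
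Proposition \ref{P} (iii), there are characters $\chi$ with $p\chi=\bar\chi$ and
$\rsw(\chi)=\eta_n$. We have to select a fierce one.

Let $\partial=\pi\,d/d\pi$ act $\kappa$-linearly on
$\OO_M/p=\kappa[[\pi]]/(\pi^e)$. Since $\Kb\subset\kappa[[\pi^p]]$, it restricts
to the analogous derivation of $\OO_K/p$. It thus gives compatible linear forms on
the logarithmic differentials of $K$ and $M$, with $d\log\pi\mapsto1$. Put
\[
  h(\chi):=\langle\Rsw(\chi),\partial\rangle\in\p_K^{-\delta}/\p_K^{-\delta/p}.
\]
Let $l$ be the pole order $-v(h(\chi))$, with $l:=\delta/p$ if $h(\chi)=0$. Then
$l<\delta$, because $\eta_n$ is regular. Choose $\chi$ with $l$ minimal. If
$l>\delta/p$, then $l\in p\Lambda$. Indeed, otherwise Theorem \ref{kato} (iii)
would allow us to cancel the leading term of $h(\chi)$ by adding a character of
order $p$ and conductor $l$.

Let $\epsilon<\delta/p$ be the loss of $E_r$, and let $D$ pair nontrivially with
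$\eta_n$. The derivation $\pi_\epsilon D$ preserves $\OO_{E_r}$ and kills $\pi$.
As $\kappa/\kappa_r$ is separable algebraic, it induces a derivation of $\OO_M/p$,
and hence a linear form with $d\log\pi\mapsto0$. Its value on $\Rsw(\chi|_M)$ has
pole order $\delta-\epsilon>\delta/p$. Therefore $\sw(\chi|_M)>\delta/p$, and
$\eta:=\rsw(\chi|_M)$ is the leading term of $\Rsw(\chi|_M)$.

The character $\chi|_M$ has order $p$, so $P\eta=0$. Suppose that $\eta$ is not
regular. Pairing with $\partial$ shows that $\sw(\chi|_M)=l$. Then $l\in p\Lambda$
and $l<p/(p-1)$, so $P\eta=\C\eta\ne0$, a contradiction. Hence $\eta$ is regular,
and $\chi|_M$ is fierce by Lemma \ref{regular}. By Lemma \ref{crit}, $\chi$ is
fierce. This proves Theorem \ref{thm1} (ii) for $\delta_{n-1}\le1/(p-1)$. \qed

\section{Large conductors}\label{large}

We keep the notation of \S\ref{choice}, and now assume that $\zeta_{p^n}\in K$ and
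$\delta_{n-1}>1/(p-1)$. Let $r\ge0$ be maximal with $\delta_r\le1/(p-1)$, and put
\[
  s:=r+1<n,\qquad q:=p^{n-s},\qquad \mu:=\frac p{p-1}-\delta_s\in[0,1).
\]
By \eqref{ineq}, the datum is determined by its first $s$ entries. The next lemma
allows us to treat the remaining $n-s$ layers all at once.

\begin{lem}\label{key}
There are $u\in\OO_K^\times$ and a $k$-embedding $K\subset M=k\{\kappa\}$, with
$\kappa$ algebraically closed, such that
\begin{enumerate}
\item[(a)] eventually $\rsw(\chi_{u,i})=\eta_i$ for $i\le s$;
\item[(b)] $v(d_k\log u)=r+\mu$;
\item[(c)] $u\in(M^\times)^{p^n}\,U_M^{\,r+\mu+1/(p-1)}$.
\end{enumerate}
\end{lem}

This implies Theorem \ref{thm1} (ii). By (b), (c) and Lemma \ref{hensel}, there is
another $k$-embedding $K\to M$ under which $u$ becomes a $p^n$th power. By (a) and
Lemma \ref{crit}, $\chi_{u,n}$ is fierce of order $p^n$. Its datum begins with
$\eta_1,\dots,\eta_s$ by (a). Being admissible, it equals $(\eta_i)$.

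\subsection{}
Put $\xi:=\gamma_n$, and choose $\xi^*\in\kb[[\pi]]$ of which $\xi$ is a lift. For
$1\le j<n$ we have
\[
 \AH(\gamma_j)=\AH(\xi)^{p^{n-j}}
 =\AH(\xi^{p^{n-j}})\exp\Big(\sum_{i<n-j}p^{n-j-i}\xi^{p^i}\Big),
\]
and the sum has valuation $1+v(\gamma_j)/p$. Hence
\begin{equation}\label{gamma}
  \gamma_j/\xi^{p^{n-j}}\in U^{1-p^{-j}}.
\end{equation}
Put $\lambda_0:=\xi^{p^{n-1}}$ and $\lambda_0^*:=(\xi^*)^{p^{n-1}}$. In the
relation $\sum_lp^{n-l}\xi^{p^l}=0$, all terms other than $p\lambda_0$ and
$\lambda_0^p$ have valuation at least $v(\lambda_0)+2-1/p$. So
\begin{equation}\label{lambda}
  v(\lambda_0^{p-1}+p)\ge1+1/p.
\end{equation}

\subsection{}
We prove Lemma \ref{key} for $\mu=0$. Write $\eta_s=\lambda^{-p}\omega$. If
$r\ge1$ put $u_0:=u_r(A^{[r]})$, with $\theta=\delta_r/p^{r-1}$. If $r=0$ put
$u_0:=1$. By Lemma \ref{dlog} (ii), \eqref{lead} and admissibility, we have
$d_k\log u_0=p^r\nu$ with $\C\bar\nu-\bar\nu=\C\omega-\omega$. So
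$\omega-\bar\nu=d\log x^*$ for some $x^*\in\Kb^\times\subset E$. Let $x\in\OO_K$
be a lift and put $u:=u_0x^{p^r}$. Then $p^{-r}d_k\log u$ reduces to $\omega$. This
gives (b), and by Lemma \ref{young} also (a) for $i=s$. For $i\le r$, (a) follows
from Proposition \ref{compare} and \eqref{lead}.

Let $\kappa$ be an algebraic closure of $\kappa_r$. Lift
$E\subset\kappa((\pi))$ to $K\subset M$, and lift $Y^*$ to $Y$. Suppose that
$r\ge1$. By Lemma \ref{power} (ii), $u_0\equiv\EE([\gamma_r]Y)^{p^r}$ modulo
$U^{r+1}$. The components of $[\gamma_r]Y$ have valuation at least
$v(\gamma_r)-\theta/p\ge p^{-r}$. So \eqref{gamma} gives
$\EE([\gamma_r]Y)\equiv\EE([\xi^{pq}]Y)$ modulo $U^1$. For all $r\ge0$ we obtain
\[
  u\equiv\big(x\,\EE([\xi^{pq}]Y)\big)^{p^r}\pmod{U^{r+1}}.
\]
By Proposition \ref{tower} (i), the unit in brackets corresponds modulo $p$ to an
element of $\kappa[[\pi^{pq}]]$. It is therefore a $(pq)$th power modulo $U^1$.
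Hence $u\in(M^\times)^{p^n}U^{r+1}$, which implies (c).

\subsection{}
Now let $\mu>0$. Put $\theta=\delta_s/p^r$ and $u:=u_s(A^{[s]})$, so that
$t=r+\mu$ in the notation of Section \ref{witt}. Lemma \ref{dlog} (i), (iii) and
\eqref{lead} give (b), and (a) for $i=s$. For $i\le r$, (a) follows again from
Proposition \ref{compare}. It remains to prove (c).

Take $B^*$ and $D$ from Proposition \ref{tower} (ii), and define
$\beta\in\kappa_r((\pi^{pq}))$ by
\[
   1+(\lambda_0^*)^p\beta=\EE\big([(\lambda_0^*)^p]B^*\big).
\]
The argument of $\EE$ lies in $W^{-\mu}$, so $v(\beta)\ge-\delta_s$. The
logarithmic derivative of the right side is
$\sum_l(\lambda_0^*)^{p^{l+1}}\Delta_l^D(B^*)$. Its $l$th term has valuation
$\ge p^l\mu$, with equality for $l=0$. Hence $v(D\beta)=-\delta_s$. By Lemma
\ref{step}, there is an extension $\kappa_s((\pi))$ of $E_r$ such that
$\kappa_s((\pi^q))$ contains $\kappa_r$ and a root $y^*$ of
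$(y^*)^p-y^*=\beta$, with $v(y^*)\ge-\delta_s/p$.

Let $\kappa$ be an algebraic closure of $\kappa_s$. Lift $E\subset\kappa((\pi))$
to $K\subset M$, and lift $Y^*,B^*,y^*$ to $Y,B,y$. By Lemma \ref{power} (i),
\begin{equation}\label{split}
  u\equiv\big(\EE([\gamma_s]Y)^p\,\EE(c'B)\big)^{p^r}\pmod{U^{r+\mu+1}}.
\end{equation}
We estimate the two factors in turn.

The components of $[\gamma_s]Y$ have valuation at least
$v(\gamma_s)-\theta/p=p^{-s}\mu$. By \eqref{gamma},
$\EE([\gamma_s]Y)\equiv\EE([\xi^q]Y)$ modulo $U^{t'}$, where
$t'=1-p^{-s}(1-\mu)$. Both $pt'$ and $t'+1$ are at least $\mu+1$. So
\begin{equation}\label{first}
  \EE([\gamma_s]Y)^p\equiv\EE([\xi^q]Y)^p\pmod{U^{\mu+1}}.
\end{equation}

Raising \eqref{gamma}, with $j=s$, to the power $p^s$ gives
$\tau/\lambda_0^p\in U^1$. Together with \eqref{cprime}, this shows that
$c'B\equiv[\lambda_0^p]B$ modulo $I^{-\mu}$. By the definition of $y^*$ we get
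\[
  \EE(c'B)\equiv\EE([\lambda_0^p]B)\equiv1+\lambda_0^p(y^p-y)\pmod{U^{\mu+1}}.
\]
We have $v(\lambda_0y)\ge\mu/p$. By the binomial theorem and \eqref{lambda}, the
right side differs from $(1+\lambda_0y)^p$ by terms of valuation at least
$1+2\mu/p$. The inequality $1+2\mu/p\ge\mu+1/(p-1)$ holds for $\mu=0$ and for
$\mu=1$, hence in between. Therefore
\begin{equation}\label{second}
  \EE(c'B)\equiv(1+\lambda_0y)^p\pmod{U^{\mu+1/(p-1)}}.
\end{equation}

Combining \eqref{split}, \eqref{first} and \eqref{second}, we find
\[
  u\equiv\big(\EE([\xi^q]Y)\,(1+\lambda_0y)\big)^{p^s}
  \pmod{U^{r+\mu+1/(p-1)}}.
\]
The unit in brackets corresponds modulo $p$ to an element of $\kappa[[\pi^q]]$, so
it is a $q$th power modulo $U^1$. Its $p^s$th power is thus a $p^n$th power modulo
$U^{s+1}$. Since $s+1>r+\mu+1/(p-1)$, this gives (c). Lemma \ref{key} and Theorem
\ref{thm1} are proved. \qed

\section{Order $p^2$ and the roots of unity}\label{two}

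\subsection{}
We prove Theorem \ref{thm2}. Put $\mu:=p/(p-1)-\delta_1\in p\Lambda$ and
$K':=K(\zeta_{p^2})$. Let $\chi_1$ be any character of order $p$ with
$\rsw(\chi_1)=\eta_1$; one exists by Proposition \ref{P} (ii). It is fierce. By
\cite[Lemma 2.16]{Hy} and Theorem \ref{kato} (iii) we have $\chi_1=\chi_{u,1}$,
where $u$ is a unit with $\eta_1=\lambda^{-p}d\log\bar u$ if $\mu=0$, and
$u=1+\pi_\mu f$ with $\bar f\notin\Kb^p$ if $\mu>0$. By Albert's criterion,
$\chi_1$ is divisible by $p$ if and only if $u$ is a norm from $K'$.

We use the description of norms in \cite[V, \S\S2--3]{Se}. If $b=0$, then $K'/K$
is unramified, and $u$ is a norm if and only if $\bar u$ is. If $b>0$, then $K'/K$
is totally ramified of degree $p$, with break $eb$. The break is prime to $p$,
because $\zeta_p$ is a unit of $k$. All elements of $U^t$ with $t>b$ are norms. On
the $m$th graded piece of the unit filtration, for $m<eb$, the norm is the
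injective map $z\mapsto z^p$ (with respect to a prime element of $k(\zeta_{p^2})$
and its norm). As $\mu\ne b$, it follows that $u$ is a norm if and only if
$\mu>b$. In both cases, $\chi_1$ is divisible by $p$ if and only if (a) or (b)
holds. This proves necessity.

Conversely, assume (a) or (b). By Theorem \ref{thm1} we may suppose that
$\delta_1>1/(p-1)$. Then every $\chi$ with $p\chi=\chi_1$ has datum
$(\eta_1,\eta_2)$. Let $M$ be cut out by $\chi_1$, and choose $\chi$ with
$l:=\sw(\chi|_M)$ minimal. If $N/K$ is weakly unramified and $a\in U_N^t$ with
$t>l$, then $(\chi,a)_N$ is split by $MN$ and hence killed by $p$. So
$l\ge\delta_1$. By Lemmas \ref{regular} and \ref{crit}, it suffices to make
$\rsw(\chi|_M)$ regular. This element lies in the kernel of $P$. If $l=p/(p-1)$,
we achieve regularity by adding a multiple of $\chi_{\pi,1}$ to $\chi$. If
$l<p/(p-1)$ and $l\in p\Lambda$, regularity is automatic.

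It remains to exclude the case $l<p/(p-1)$, $l\notin p\Lambda$. Here
$\chi|_M=\chi_{g,1}$ with $g=1+\lambda^p\pi_l^{-1}z$ and $z\in\OO_M^\times$. If
$\bar z\in\Kb$, we could lower $l$ by adding a character of order $p$ on $K$. So
$\OO_M=\OO_K[z]$, and $v(\sigma z-z)=\delta_1/p\in p\Lambda$ for a generator
$\sigma$ of the Galois group of $M/K$. The Kummer character of
\[
  \sigma(g)/g=1+\lambda^p\pi_l^{-1}(\sigma z-z)/g
\]
then has conductor $l-\delta_1/p>0$, since this number is not in $p\Lambda$. But
$\chi|_M$ is invariant under $\sigma$, so $\sigma(g)/g$ is a $p$th power. This
contradiction proves Theorem \ref{thm2}. \qed

\subsection{}
We end by showing that both alternatives in the hypothesis of Theorem \ref{thm1}
(ii) are sharp, the second one up to an unramified extension.

\begin{cor}
There are standard fields $K$ with $[\Kb:\Kb^p]=p$, and with $e$ divisible by any
given power of $p$, on which every fierce character of order $p^2$ has
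$\delta_1\le1/(p-1)$.
\end{cor}

\begin{proof}
Let $N=p^m$ with $m\ge2$, and let $k=\QQ_p(\zeta_p,\pi)$, where
$\pi^{N+1}+\pi^N=\lambda$ and $v(\pi)>0$. Put $K=k\{\FF_p(x)\}$. Then $e=(p-1)N$
and $\zeta_p/(1+\pi^{N/p})^p=1+\pi^{N+1}+\cdots$. So
$p/(p-1)-b=1/(p-1)+1/e$. Now apply Theorem \ref{thm1} (i) and Theorem \ref{thm2}.
\end{proof}

For $x\in\Kb\setminus\Kb^p$, the datum $\eta_i=p^{1-i}\lambda^{-p}d\log x$ is
admissible and regular, and it is integral as soon as $p^{n-1}$ divides $e$.

\begin{prop}\label{roots}
If $K$ is standard and has a fierce character $\chi$ of order $p^n$ with
$\delta_1=p/(p-1)$, then $K(\zeta_{p^n})/K$ is unramified.
\end{prop}

\begin{proof}
After an unramified constant extension, $K(\zeta_{p^n})/K$ is totally ramified.
Suppose that it is nontrivial, and let $m<n$ be maximal with $\zeta_{p^m}\in K$.
We have $p^{n-1}\chi=\chi_{u,1}$ for a unit $u$ with $\bar u\notin\Kb^p$, and
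\[
  (\chi_{u,1},\zeta_{p^m})_K=(\chi,\zeta_{p^m}^{p^{n-1}})_K=0.
\]
So $u$ is a norm from $K(\zeta_{p^{m+1}})$, which is totally ramified of degree
$p$. This forces $\bar u\in\Kb^p$, a contradiction.
\end{proof}

\end{document}
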